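\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\Maps}{\mathfrak{M}}
\newcommand{\Comb}{\mathfrak{C}}
\newcommand{\Glu}{\mathcal{A}}
\newcommand{\Suit}{\mathcal{S}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the labelled-map expansion of the $\beta$-ensemble}
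\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Buc--d'Alch\'e expressed the cumulants of power sums of the Gaussian
  $\beta$-ensemble as sums over suitably labelled orientable maps, by
  way of hypermaps and the Bouttier--Fusy--Guitter bijection. We derive
  this expansion directly from the tridiagonal model. The bijection is
  replaced by a triangular system of equations between permutations,
  solved from the largest label down. Gluing edges in the same order
  also gives a short construction of a many-to-one mapping from pointed
  maps on $\RP^{2}$ to planar labelled maps with two local minima, and
  extends it to all surfaces.
\end{abstract}

\section{Introduction}

Gaussian matrix integrals count maps, that is, surfaces glued from
polygons \cite{BIPZ78,LZ04}. Complex Hermitian matrices produce
orientable surfaces, and real symmetric matrices produce all surfaces.
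Their eigenvalue laws are the cases $\beta=2$ and $\beta=1$ of the
$\beta$-ensemble, the probability measure on $\mathbb{R}^{N}$ given for
$\beta>0$ by
\begin{equation}\label{eq:ensemble}
  \frac{1}{Z^{N}_{\beta}}\prod_{i<j}|\lambda_{i}-\lambda_{j}|^{\beta}\,
  e^{-\frac{\beta}{4}\sum_{i}\lambda_{i}^{2}}\,
  d\lambda_{1}\cdots d\lambda_{N}.
\end{equation}
For positive integers $\bm{n}=(n_{1},\ldots,n_{l})$, let
$\kappa_{l}(\bm{n})$ be the joint cumulant of the power sums
$X_{j}=\sum_{i}\lambda_{i}^{n_{j}}$, $1\leq j\leq l$.

For general $\beta$, La Croix \cite{LaC09} wrote these cumulants as sums
over maps on all surfaces, weighted by powers of $2/\beta-1$. This
settled a marginal form of a conjecture of Goulden and Jackson
\cite{GJ96}. A second approach starts from the tridiagonal matrices of
Dumitriu and Edelman \cite{DE02}. For $\beta=2$, Abdesselam, Anderson,
and Miller \cite{AAM14} used them to relate the leading order to the
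mobiles of \cite{BDG04}. Buc--d'Alch\'e \cite{Buc25} then found an exact
formula for all $\beta$ and $N$, in which only orientable maps occur.

To state it, let $n=n_{1}+\cdots+n_{l}$, and fix a permutation $\theta$
of $[n]=\{1,\ldots,n\}$ with cycle lengths $n_{1},\ldots,n_{l}$. Let
$\Suit(\theta)$ be the set of \emph{suitably labelled maps}
$(\map,\ell)$ with face profile $\theta$. Here $\map$ is a connected
oriented map with half-edges $[n]$ and face permutation $\theta$, and
$\ell$ is an integer function on its vertices which has minimum $0$ and
varies by at most $1$ along each edge. Let $V^{\star}$ be the set of
vertices that are not local minima of $\ell$ (see
Section~\ref{sec:gluings}). We set
\[
  \langle e_{q}\rangle_{\theta,p}
  =\sum_{\substack{(\map,\ell)\in\Suit(\theta)\\ \#V^{\star}=n/2-p}}
  e_{q}\bigl(\ell(v);\,v\in V^{\star}\bigr),
  \qquad P_{r}(N)=\sum_{h=1}^{N}h^{r},
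\]
where $e_{q}$ is the elementary symmetric polynomial of degree $q$.

\begin{theorem}[{\cite[Theorem 1.2]{Buc25}}]\label{thm:main}
  For all $\beta>0$, $N\geq1$ and $\bm{n}$,
  \[
    \kappa_{l}(\bm{n})=\sum_{p+q+r=n/2}\Bigl(\frac{2}{\beta}\Bigr)^{p}
    (-1)^{q}P_{r}(N)\,\langle e_{q}\rangle_{\theta,p},
  \]
  where $p,q,r$ are non-negative integers. The sum is empty if $n$ is
  odd.
\end{theorem}

We give a short proof of this theorem. It begins and ends like the proof
in \cite{Buc25}: traces are expanded over Motzkin bridges, and at the
end the labels are shifted to have minimum $0$. The long part of that
proof lies in between \cite[Section 3]{Buc25}. There, permutations are
turned into well-labelled hypermaps, and the bijection of Bouttier,
Fusy, and Guitter \cite{BFG14} is invoked. The bijection must then be
extended to edges with equal labels at both ends, and the numbering of
the half-edges must be carried through it.

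We replace all of this by Proposition~\ref{prop:return}. It associates
to a gluing of polygons the first-return maps of its vertex permutation
to the descending sides. Up to orientation conventions, these are the
permutations of \cite[Section 3.4]{Buc25}, and they express the local
rule of \cite{BDG04,BFG14}. First-return maps are also a familiar tool
for maps, see for instance \cite{BC11}. Our observation is that they
depend on the gluing in a \emph{triangular} way, which makes bijectivity
immediate. We use this on moments, before passing to cumulants, so we
never have to show that connectedness or genus is preserved. The only
non-elementary input is the theorem of Dumitriu and Edelman.

The second main result of \cite{Buc25} is a many-to-one mapping for maps
on the projective plane. It is built there from orientation coverings
and surgery along leftmost geodesics. Gluing from the largest label down
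gives a mapping with the same source, target and multiplicity, as a case
of a statement on all surfaces. Let $\Gen(\theta)$ be the analogue of
$\Suit(\theta)$ in which edges may be twisted (see
Section~\ref{sec:rp2}).

\begin{theorem}\label{thm:rp2}
  There is an explicit mapping $\Phi\colon\Gen(\theta)\to\Suit(\theta)$
  under which each labelled map with $\#V^{\star}=n/2-p$ has $2^{p}$
  preimages. It preserves the labels around each face and the multiset
  of labels of $V^{\star}$. It restricts to a $2^{l-1}$-to-$1$ mapping
  from the pointed maps on $\RP^{2}$, labelled by the distance to the
  pointed vertex, onto the planar elements of $\Suit(\theta)$ with two
  local minima.
\end{theorem}

We do not claim that this restriction coincides with the mapping of
\cite[Section 5]{Buc25}. It has the same consequence for the cumulants.

\begin{corol}[{\cite[Section 5.6]{Buc25}}]\label{cor:orders}
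  Let $\Maps_{0}(\theta)$ and $\Maps_{1/2}(\theta)$ be the sets of maps
  with face profile $\theta$ on the oriented sphere and on $\RP^{2}$. As
  $N\to\infty$,
  \[
    \kappa_{l}(\bm{n})=\Bigl(\frac{2}{\beta}\Bigr)^{l-1}N^{n/2-l+2}
    \left(\#\Maps_{0}(\theta)
    +\Bigl(\frac{2}{\beta}-1\Bigr)\frac{\#\Maps_{1/2}(\theta)}{2^{l-1}N}
    +O(N^{-2})\right).
  \]
\end{corol}

Section~\ref{sec:moments} writes the moments as sums over permutations,
Section~\ref{sec:maps} turns the permutations into gluings, and
Section~\ref{sec:cumulants} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:rp2}, which that proof does not
use, establishes Theorem~\ref{thm:rp2} and Corollary~\ref{cor:orders}.

\section{Moments of the $\beta$-ensemble}\label{sec:moments}

\subsection{The tridiagonal matrix}

Throughout, $I_{N}=\{0,\ldots,N-1\}$ and $x_{k}=\frac{\beta}{2}(N-k)$.

\begin{theorem}[{\cite{DE02}, see also \cite[Section 4.5]{AGZ10}}]
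  \label{thm:DE}
  Let $J$ be a symmetric tridiagonal matrix indexed by $I_{N}$, whose
  entries on and above the diagonal are independent. Assume that
  $J_{kk}$ is standard Gaussian and that $\sqrt{2}\,J_{k-1,k}$ has the
  $\chi$ distribution with parameter $\beta(N-k)$. Then the unordered
  eigenvalues of $\sqrt{2/\beta}\,J$ have the law \eqref{eq:ensemble}.
\end{theorem}

A \emph{matching} is an involution without fixed points. We write
$\Sym(A)$ for the group of permutations of a set $A$, and $c(\pi)$ for
the number of cycles of $\pi$. The Gaussian moment $\E[J_{kk}^{t}]$ is
the number of matchings of $[t]$. Since $J_{k-1,k}^{2}$ is a Gamma
variable of shape $x_{k}$,
\begin{equation}\label{eq:gamma}
  \E[J_{k-1,k}^{2t}]=x_{k}(x_{k}+1)\cdots(x_{k}+t-1)
  =\sum_{\pi\in\Sym([t])}x_{k}^{c(\pi)}.
\end{equation}
For the second equality, build $\pi$ by inserting $1,\ldots,t$ in turn:
the element $j$ either starts a new cycle or is placed after one of the
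$j-1$ earlier elements.

\subsection{Expansion over Motzkin bridges}

For each cycle of $\theta$, take an oriented polygon whose corners and
sides are numbered by the elements of the cycle, so that side $i$ runs
from corner $i$ to corner $\theta(i)$.

\begin{definition}
  A (Motzkin) \emph{bridge} is a function $\gamma\colon[n]\to I_{N}$ on
  the corners with $|\gamma(\theta(i))-\gamma(i)|\leq1$ for all $i$. The
  \emph{type} of side $i$ is $(\gamma(i),\gamma(\theta(i)))$. We denote
  by $F_{k}$, $D_{k}$, $U_{k}$ the sets of sides of type $(k,k)$,
  $(k,k-1)$, $(k-1,k)$ respectively. The sides in $\bigcup_{k}F_{k}$ are
  called \emph{flat}.

  Let $\Comb(\gamma)$ be the set of tuples
  $(\alpha_{0},\pi_{1},\ldots,\pi_{N-1})$, where $\alpha_{0}$ is a
  matching of the flat sides that preserves each $F_{k}$, and
  $\pi_{k}\in\Sym(D_{k})$.
\end{definition}

A closed walk goes from $k$ to $k-1$ as often as from $k-1$ to $k$, so
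$\#D_{k}=\#U_{k}$. Expanding the traces, and then using independence and
\eqref{eq:gamma}, we get
\begin{equation}\label{eq:moments}
  \E\prod_{j=1}^{l}\Tr J^{n_{j}}
  =\sum_{\gamma}\prod_{k=0}^{N-1}\E\bigl[J_{kk}^{\#F_{k}}\bigr]
   \prod_{k=1}^{N-1}\E\bigl[J_{k-1,k}^{2\#D_{k}}\bigr]
  =\sum_{\gamma}\ \sum_{(\alpha_{0},\pi)\in\Comb(\gamma)}\
   \prod_{k=1}^{N-1}x_{k}^{c(\pi_{k})},
\end{equation}
where $\gamma$ runs over the bridges.

\section{Labelled maps and first returns}\label{sec:maps}

\subsection{Maps as gluings}\label{sec:gluings}

We use the standard description of maps by permutations
\cite[Chapter 1]{LZ04}. A \emph{gluing} is a matching $\alpha$ of $[n]$.
It glues each side $i$ to the side $\alpha(i)$, with opposite
directions, to form an edge. This identifies corner $i$ with corner
$\theta\alpha(i)$, so the vertices are the cycles of $\theta\alpha$. The
neighbours of a vertex $v$ are the vertices containing $\theta(i)$ for
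some $i\in v$. The oriented \emph{maps with face profile $\theta$} are
the connected gluings.

\begin{definition}
  A \emph{labelling} of a finite graph is an integer function on its
  vertex set $V$ that varies by at most $1$ along each edge. It is
  \emph{suitable} if its minimum is $0$. We denote by $V^{\star}$ the
  set of vertices having a neighbour of strictly smaller label, and by
  $V^{\min}=V\setminus V^{\star}$ the set of \emph{local minima}.
\end{definition}

\begin{remark}
  In a connected graph with distance $d$, every labelling satisfies
  \begin{equation}\label{eq:distance}
    \ell(v)=\min_{u\in V^{\min}}\bigl(\ell(u)+d(u,v)\bigr),
  \end{equation}
  as in \cite{Mie09} and \cite[Remark 1]{BFG14}. Indeed, each term on
  the right is at least $\ell(v)$, and equality holds for a local
  minimum reached from $v$ by descending steps. Thus
  $\langle e_{q}\rangle_{\theta,p}$ agrees with the quantity defined
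  through distances in \cite[Section 4.1]{Buc25}. Also, the suitable
  labellings with one local minimum are exactly the functions
  $d(u,\cdot)$.
\end{remark}

\subsection{Encoding the gluings}

Fix a bridge $\gamma$. Let $\Glu(\gamma)$ be the set of gluings,
connected or not, for which $\gamma$ is constant on each vertex and so
defines a labelling. This condition reads
$\gamma\circ\theta\alpha=\gamma$. Applied to $i$ and $\alpha(i)$, it
says that $\alpha$ pairs sides of type $(j,k)$ with sides of type
$(k,j)$. Hence an element of $\Glu(\gamma)$ consists of the following
data, chosen independently of one another:
\begin{itemize}
  \item a matching $\alpha_{0}$ of the flat sides that preserves each
        $F_{k}$;
  \item a bijection $\alpha_{k}\colon D_{k}\to U_{k}$ for each
        $1\leq k\leq N-1$.
\end{itemize}
Let $\pi_{k}\in\Sym(D_{k})$ be the first-return map of $\theta\alpha$ to
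$D_{k}$. It is obtained by erasing from the cycles of $\theta\alpha$ all
elements outside $D_{k}$.

\begin{prop}\label{prop:return}
  The mapping $\alpha\mapsto(\alpha_{0},\pi_{1},\ldots,\pi_{N-1})$ is a
  bijection from $\Glu(\gamma)$ to $\Comb(\gamma)$, and $c(\pi_{k})$ is
  the number of vertices of $V^{\star}$ with label $k$.
\end{prop}

\begin{proof}
  A vertex has label $k$ and a neighbour of label $k-1$ exactly when its
  cycle meets $D_{k}$. This gives the second claim.

  Consider the bijection
  $\rho_{k}=\pi_{k}\alpha_{k}^{-1}\colon U_{k}\to D_{k}$. By definition,
  $\rho_{k}(u)$ is the first term in $D_{k}$ of the sequence
  \[
    \theta(u),\quad(\theta\alpha)\theta(u),\quad
    (\theta\alpha)^{2}\theta(u),\quad\ldots
  \]
  The function $\gamma$ equals $k$ on all these terms, so they lie in
  $D_{k}\cup F_{k}\cup U_{k+1}$. Until $D_{k}$ is reached, $\alpha$ is
  therefore applied only on $F_{k}$, where it equals $\alpha_{0}$, and
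  on $U_{k+1}$, where it equals $\alpha_{k+1}^{-1}$. Hence
  \emph{$\rho_{k}$ depends only on $\alpha_{0}$ and $\alpha_{k+1}$}.
  Since $U_{N}$ is empty, $\rho_{N-1}$ depends only on $\alpha_{0}$.

  Given $(\alpha_{0},\pi_{1},\ldots,\pi_{N-1})\in\Comb(\gamma)$, the
  system $\rho_{k}\alpha_{k}=\pi_{k}$ in the unknowns $\alpha_{k}$ is
  thus triangular. It has exactly one solution, found by setting
  $\alpha_{k}=\rho_{k}^{-1}\pi_{k}$ for $k=N-1,\ldots,1$ in turn.
\end{proof}

\begin{ex}
  Take $\theta=(1\,2\,3\,4)$ and $\gamma=(1,0,1,0)$, so that
  $D_{1}=\{1,3\}$ and $U_{1}=\{2,4\}$. The gluing $(1\,2)(3\,4)$ is a
  path with labels $0,1,0$, and $\pi_{1}=(1\,3)$. The gluing
  $(1\,4)(2\,3)$ is a path with labels $1,0,1$, and $\pi_{1}=(1)(3)$.
  They account for the two terms of $\E[J_{01}^{4}]=x_{1}+x_{1}^{2}$.
\end{ex}

\section{The cumulants and proof of Theorem \ref{thm:main}}
\label{sec:cumulants}

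Theorem~\ref{thm:DE}, equation \eqref{eq:moments} and
Proposition~\ref{prop:return} give
\begin{equation}\label{eq:all}
  \E[X_{1}\cdots X_{l}]=\sum_{(\alpha,\gamma)}
  \Bigl(\frac{2}{\beta}\Bigr)^{n/2}\prod_{v\in V^{\star}}x_{\gamma(v)},
\end{equation}
where $\alpha$ runs over all gluings and $\gamma$ over their labellings
with values in $I_{N}$. The same formula holds for every subfamily of
the $l$ polygons.

For $\emptyset\neq B\subset[l]$, let $K(B)$ be the corresponding sum
over the \emph{connected} gluings of the polygons indexed by $B$. The
components of a gluing are labelled independently, and the summand in
\eqref{eq:all} is a product over components. Therefore
\[
  \E\prod_{j\in A}X_{j}=\sum_{\Pi\text{ partition of }A}\
  \prod_{B\in\Pi}K(B)\qquad\text{for all }A\subset[l].
\]
These relations define the joint cumulants, so
$\kappa_{l}(\bm{n})=K([l])$.

A labelling $\gamma$ of a connected gluing can be written uniquely as
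$\gamma=\ell+N-h$, with $\ell$ suitable and $h$ an integer. Then
$x_{\gamma(v)}=\frac{\beta}{2}(h-\ell(v))$, and $\gamma$ has values in
$I_{N}$ exactly when $\max\ell<h\leq N$. The values
$1\leq h\leq\max\ell$ contribute zero, so we may include them. Indeed,
on a path from label $0$ to label $\max\ell$, the first vertex of label
$h$ belongs to $V^{\star}$, and its factor $h-\ell(v)$ vanishes. We
obtain
\begin{equation}\label{eq:product}
  \kappa_{l}(\bm{n})=\sum_{(\map,\ell)\in\Suit(\theta)}
  \Bigl(\frac{2}{\beta}\Bigr)^{n/2-\#V^{\star}}Q_{\ell}(N),
  \qquad
  Q_{\ell}(N)=\sum_{h=1}^{N}\prod_{v\in V^{\star}}\bigl(h-\ell(v)\bigr).
\end{equation}
Each vertex of $V^{\star}$ is the upper end of one of the $n/2$ edges,
so $p=n/2-\#V^{\star}$ is a non-negative integer. Expanding the product
gives
\[
  Q_{\ell}(N)=\sum_{q+r=n/2-p}(-1)^{q}\,
  e_{q}\bigl(\ell(v);\,v\in V^{\star}\bigr)\,P_{r}(N).
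\]
Grouping the terms of \eqref{eq:product} according to $p$ proves
Theorem~\ref{thm:main}.\qed

\section{A many-to-one mapping for non-orientable maps}\label{sec:rp2}

We now let each pair of sides be glued in either of two ways: with
opposite directions (\emph{straight}), or with equal directions
(\emph{twisted}). The connected gluings of this kind are the maps with
face profile $\theta$ on arbitrary surfaces. In \cite{Buc25} they appear
as flag-labelled maps with faces $\theta\bar{\theta}$, where $i$ and
$\bar{\imath}$ are the two ends of side $i$. Let $\Gen(\theta)$ be the
set of these maps equipped with a suitable labelling. Its elements with
only straight pairs form $\Suit(\theta)$. With $p=n/2-\#V^{\star}$ as
before, the Euler characteristic of the surface is
\begin{equation}\label{eq:euler}
  \#V-n/2+l=\#V^{\min}+l-p.
\end{equation}

The construction below adapts the classical count of matchings of $2t$
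points by the number of loops they form with a fixed matching, whose
generating polynomial is $y(y+2)\cdots(y+2t-2)$. Explorations guided by
the labels are also used in the bijections of Chapuy and Do\l\k{e}ga
\cite{CD17} and of Bettinelli \cite{Bet15}, which keep the surface
fixed.

\subsection{Gluing one edge at a time}

Fix a bridge $\gamma$, with $N$ as large as needed. We consider the
gluings, connected or not, that only identify corners of equal label. In
such a gluing the sides of $F_{k}$ are paired, each pair being glued in
one of two ways. The sides of $E_{k}=D_{k}\cup U_{k}$ are paired
arbitrarily, each pair being glued upper end to upper end.

\begin{constr}\label{constr:code}
  We carry out a given gluing in $n/2$ \emph{moves}, each of which glues
  one pair. The flat pairs come first, in the order of their smallest
  sides. Then come the stages $k=\max\gamma,\ldots,1$, where stage $k$
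  glues the sides of $E_{k}$.

  During stage $k$, the only unglued ends of sides at label $k$ are
  upper ends of sides of $E_{k}$. Each corner lies between two ends of
  sides. So each class of identified corners of label $k$ is either a
  closed cycle, which is a finished vertex, or a chain bounded by two
  distinct unglued sides of $E_{k}$. We call such a chain a \emph{fan}.
  Each unglued side of $E_{k}$ bounds exactly one fan.

  Before each move of stage $k$, list the fans as $f_{1},\ldots,f_{m}$.
  Sort them first by the smallest side in their current connected
  component, and then by their smallest bounding side. The move glues
  the smaller bounding side of $f_{1}$ to its partner. If this partner
  bounds $f_{j}$, the move has \emph{rank} $j$.

  The \emph{code} of the gluing consists of the matching of the flat
  sides, without the twists, and the sequence of ranks. Flat moves and
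  moves of rank at least $2$ are called \emph{binary}.
\end{constr}

We call a choice of orientations of the polygons \emph{coherent} if the
two sides of each pair glued so far have opposite directions.

\begin{lemma}\label{lem:code}
  Fix a code, and let $p$ be its number of binary moves.
  \begin{enumerate}
    \item Each binary move can be made in two ways and each other move
          in one way, so that $2^{p}$ gluings have this code. In each of
          them, $V^{\star}$ has as many vertices of label $k$ as stage
          $k$ has moves of rank $1$. In particular $\#V^{\star}=n/2-p$.
    \item After each move, the partition of the polygons into connected
          components depends only on the code.
    \item A coherent orientation remains coherent after a move of rank
          $1$, and after exactly one of the two versions of a binary
          move.
  \end{enumerate}
\end{lemma}

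\begin{proof}
  (1) A move of rank $1$ closes $f_{1}$ into a vertex. A move of rank
  $j\geq2$ uses either bounding side of $f_{j}$, and merges $f_{1}$ and
  $f_{j}$ into one fan. In all cases $m$ drops by one, so the ranks
  available later do not depend on the choices made. The vertices of
  label $k$ finished before stage $k$ are those that touch no side of
  $E_{k}$, that is, the local minima. The others are closed by the moves
  of rank $1$ in stage $k$.

  (2) This is clear for the flat moves. At the start of stage $k$, a
  component has half as many fans as it has sides in $E_{k}$. If the
  components and their numbers of fans are known before a move, its rank
  $j$ tells us which components contain $f_{1}$ and $f_{j}$. After the
  move these form a single component, with one fan fewer in total. We
  conclude by induction.

  (3) This is again clear for the flat moves. Each corner has one
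  incoming and one outgoing side, and inside a fan coherence means that
  incoming sides are glued to outgoing ones. Hence each fan is bounded
  by one ascending and one descending side. A move of stage $k$
  preserves coherence exactly when it glues an ascending side to a
  descending one.
\end{proof}

\subsection{The mapping and proof of Theorem \ref{thm:rp2}}

Apply Lemma~\ref{lem:code}(3) to the orientations given by $\theta$. It
shows that each code belongs to exactly one gluing with only straight
pairs. We define $\Phi(\map,\ell)$ to be the straight gluing with the
same bridge and the same code as $(\map,\ell)$. By (2), gluings with the
same code are either all connected or all disconnected. By (1), $\Phi$
preserves the labels of $V^{\star}$ and its fibres have $2^{p}$
elements.

By \eqref{eq:euler}, $p=l$ holds exactly when the Euler characteristic
equals $\#V^{\min}$, which is positive. This means either a sphere with
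two local minima, or $\RP^{2}$ with one. By \eqref{eq:distance}, the
latter are the pointed maps on $\RP^{2}$. It remains to show that half
of each fibre with $p=l$ is non-orientable.

Exactly $l-1$ moves join two components. They are binary, because a move
of rank $1$ stays within a component. So exactly one binary move takes
place within a component, and by (2) its position depends only on the
code. Every other move preserves orientability: this is (3) for a move
of rank $1$, and for a joining move we reverse the orientation of one
component if necessary. Just before the exceptional move, the component
concerned has two coherent orientations, each the reverse of the other.
By (3), exactly one version of this move leaves it orientable. A
non-orientable gluing stays so under further moves. Hence $2^{l-1}$
elements of the fibre are non-orientable.\qed

\subsection{The first two orders}

The following identity rests on the usual largest $1$-Lipschitz minorant
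of a function.

\begin{lemma}\label{lem:envelope}
  For every finite connected graph, $\sum_{\ell}Q_{\ell}(N)=N^{\#V}$,
  where $\ell$ runs over the suitable labellings.
\end{lemma}

\begin{proof}
  By the shift used in Section~\ref{sec:cumulants}, the left side equals
  $\sum_{\gamma}\prod_{v\in V^{\star}}(N-\gamma(v))$, summed over the
  labellings with values in $I_{N}$. Any function $f\colon V\to I_{N}$
  defines such a labelling $\hat{f}\leq f$ by
  $\hat{f}(v)=\min_{u}(f(u)+d(u,v))$.

  We claim that $\hat{f}=\gamma$ if and only if $f\geq\gamma$, with
  equality at the local minima of $\gamma$. If $f(v)>\hat{f}(v)$, the
  minimum is attained at some $u\neq v$, and $\hat{f}$ decreases on the
  first step of a geodesic from $v$ to $u$. So $v$ is not a local
  minimum of $\hat{f}$. Conversely, $f\geq\gamma$ implies
  $\hat{f}\geq\gamma$, and equality at the local minima implies
  $\hat{f}\leq\gamma$ by \eqref{eq:distance}. Thus
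  $\prod_{v\in V^{\star}}(N-\gamma(v))$ of the $N^{\#V}$ functions $f$
  satisfy $\hat{f}=\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orders}]
  Assume that $n$ is even, since otherwise all terms vanish. Put
  $\tau=2/\beta$ and $s=n/2-l+1$. In \eqref{eq:product}, $Q_{\ell}(N)$
  is a polynomial with leading term $N^{s+l-p}/(s+l-p)$, and
  $p\geq l-1$ by \eqref{eq:euler}. The terms with $p=l-1$ are the
  pointed planar maps, and there are $(s+1)\,\#\Maps_{0}(\theta)$ of
  them. A map on $\RP^{2}$ has $s$ vertices, so by Theorem~\ref{thm:rp2}
  there are $2^{1-l}s\,\#\Maps_{1/2}(\theta)$ terms with $p=l$. Hence
  \[
    \tau^{1-l}\kappa_{l}(\bm{n})=\#\Maps_{0}(\theta)N^{s+1}
    +\bigl(C+2^{1-l}\tau\,\#\Maps_{1/2}(\theta)\bigr)N^{s}+O(N^{s-1}),
  \]
  where $C$ does not depend on $\beta$. When $\tau=1$,
  Lemma~\ref{lem:envelope} turns \eqref{eq:product} into the sum of
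  $N^{\#V}$ over oriented maps. A map of genus $g$ has $s+1-2g$
  vertices, so this sum has no term in $N^{s}$. Therefore
  $C=-2^{1-l}\#\Maps_{1/2}(\theta)$.
\end{proof}

\begin{remark}
  For $\beta=1$, the weight $2^{p}$ in \eqref{eq:product} is the size of
  a fibre of $\Phi$, so $\kappa_{l}(\bm{n})$ is the sum of $Q_{\ell}(N)$
  over $\Gen(\theta)$. By Lemma~\ref{lem:envelope}, this is the sum of
  $N^{\#V}$ over maps on all surfaces. Thus $\Phi$ relates
  Theorem~\ref{thm:main} to the classical expansion for real symmetric
  matrices at every order.
\end{remark}

\end{document}
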